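\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Majorization and R\'enyi Entropy Inequalities\\ without Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Madiman, Wang and Woo showed that closing the gaps in the supports of independent discrete
random variables makes their sum more concentrated in the majorization order, provided the
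resulting distributions are log-concave. We prove the same inequality, with no error term, for
distributions of arbitrary shape, once the number of summands exceeds a bound depending only on
the smallest atom. R\'enyi entropy inequalities follow. So does the exact form of a conjecture of
Ju\v{s}kevi\v{c}ius on point probabilities, when the prescribed atom bounds stay away from zero
and the variance is large.
\end{abstract}

\section{Introduction}\label{sec:intro}

Since Erd\H{o}s's work \cite{Erd45} on the Littlewood--Offord problem, antichains have been a
source of sharp bounds on the point probabilities of sums of independent random variables.
Madiman, Wang and Woo \cite{MWW19} turned the strong Sperner property of a product of weighted
chains into a majorization inequality for such sums. They obtained that property from the product
theorem of Harper \cite{Har74} and Hsieh and Kleitman \cite{HK73}, which requires every factor to
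be log-concave. The aim of this paper is to remove that requirement for large products. We first
prove a product theorem in which the factors may have any shape, and then draw consequences for
concentration and entropy.

We begin with some terminology. Write $f^{[j]}$ for the $j$-th largest value of a probability mass
function $f$, and $f\star g$ for convolution. If $X$ has probability mass function $f$, put
$Q(X)=Q(f)=f^{[1]}$. A sequence $f\geq0$ is \emph{log-concave} if its support is an interval of
integers and $f(j)^2\geq f(j-1)f(j+1)$ for all $j$.

\begin{defn}
If $X$ and $Y$ have probability mass functions $f$ and $g$, then $X$ is \emph{majorized} by $Y$,
written $X\prec Y$, when $\sum_{j\leq k}f^{[j]}\leq\sum_{j\leq k}g^{[j]}$ for every $k\geq1$.
\end{defn}

\begin{defn}
Let $X$ be a real random variable with finitely many values $x_0<\dots<x_n$, each of positive
probability. Following \cite{MWW19}, let $X^\#$ equal $j$ when $X=x_j$, and call $X$
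\emph{$\#$-log-concave} if the law of $X^\#$ is log-concave. We call $X$, or its law,
\emph{$\delta$-thick} if $\PP(X=x_j)\geq\delta$ for all $j$.
\end{defn}

Thickness places no condition on shape, and every finitely supported law is $\delta$-thick for
some $\delta>0$. The main theorem of \cite{MWW19} says that independent $\#$-log-concave
integer-valued random variables satisfy
\begin{equation}\label{eq:main}
X_1+\dots+X_N\prec X_1^\#+\dots+X_N^\#.
\end{equation}
The later applications of \eqref{eq:main} known to us, such as \cite{Kur26,MM25}, keep the
log-concavity hypothesis. The rearrangement inequalities of Gabriel (see \cite[Chapter X]{HLP}) and
their descendants \cite{Lev98,MWW21} do not need log-concavity. They require instead that all but
two of the functions involved have symmetric rearrangements, or a similar regularity. Our first
main theorem needs neither kind of assumption.

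\begin{thm}\label{thm:main1}
For every $\delta\in(0,\frac12]$ there is a number $V_0(\delta)$ with the following property. Let
$X_1,\dots,X_N$ be independent and finitely supported, each of them either $\#$-log-concave or
$\delta$-thick. If some $X_i$ is not $\#$-log-concave, assume that
\[
\sum_{i:\ X_i\text{ has at most }1/\delta\text{ atoms}}\Var(X_i^\#)\ \geq\ V_0(\delta).
\]
Then \eqref{eq:main} holds, and $X_1^\#+\dots+X_N^\#$ is log-concave.
\end{thm}

The theorem of \cite{MWW19} is the case in which every summand is $\#$-log-concave. At the other
extreme, a non-constant $\delta$-thick variable has at most $1/\delta$ atoms and satisfies
$\Var(X^\#)\geq\delta^2$, which gives the following.

\begin{cor}\label{cor:thick}
There is a number $N_0(\delta)$ such that \eqref{eq:main} holds for any $N\geq N_0(\delta)$
independent, non-constant, $\delta$-thick random variables.
\end{cor}

The summands need not be identically distributed, and $N_0$ does not depend on the positions of
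their atoms. The right side of \eqref{eq:main} is the best possible majorant, since it is attained
when $X_i=X_i^\#$. A threshold depending on $\delta$ cannot be avoided, even for three atoms.

\begin{exa}\label{exa}
Let $2\leq N\leq1/(6\delta)$. Let $X_1,\dots,X_{N-1}$ take the values $0,1,2$ with probabilities
$\frac{1-\delta}2,\delta,\frac{1-\delta}2$, and let $X_N$ be uniform on $\{0,2\}$. Put
$q_n=2^{-n}\binom{n}{\lfloor n/2\rfloor}$, and let $T$ count the $i<N$ with $X_i=1$. Conditioning
on $T$ and using $q_{n-1}\leq 2q_n$ gives
\begin{align*}
Q\Big(\sum X_i\Big)&\geq(1-\delta)^{N-1}q_N\geq\tfrac34(1-\delta)^{N-1}q_{N-1},\\
Q\Big(\sum X_i^\#\Big)&\leq\tfrac12\EE\, q_{N-1-T}\leq\tfrac12(1+\delta)^{N-1}q_{N-1}.
\end{align*}
Since $\big(\frac{1+\delta}{1-\delta}\big)^{N-1}<e^{1/3}<\frac32$, the relation \eqref{eq:main}
fails. Thus $N_0(\delta)>\lfloor 1/(6\delta)\rfloor$ for $\delta\leq1/12$.
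\end{exa}

Theorem~\ref{thm:main1} comes from a result in Sperner theory (Theorem~\ref{thm:normal}), which
also shows that every sufficiently high power of a normal poset is normal. For large powers,
asymptotic formulas for the maximum weight of an antichain were already available; see
\cite[Chapter 7]{Eng97}. For identically distributed summands, the statement about the shape of
$\sum X_i^\#$ goes back to Odlyzko and Richmond \cite{OR85}. The new step is to run the classical
construction of a flow on the product even when it produces negative values. We average it over
all orders of the factors, and show that the negative part disappears after boundedly many factors.

Our second theorem concerns the largest point probability of a sum when only the largest atoms of
the summands are prescribed. Given $\alpha_i\in(0,1]$, let $k_i=\lfloor1/\alpha_i\rfloor$ and
$\beta_i=1-k_i\alpha_i$. Let $Y_1,\dots,Y_N$ be independent, where $Y_i$ has mass $\alpha_i$ at
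each of $0,\dots,k_i-1$ and mass $\beta_i$ at $k_i$. Ju\v{s}kevi\v{c}ius conjectured (see
\cite{Kur26}) that independent integer-valued random variables with $Q(X_i)\leq\alpha_i$ always
satisfy
\begin{equation}\label{eq:conj}
Q(X_1+\dots+X_N)\leq\max_{\epsilon\in\{-1,1\}^N}Q(\epsilon_1Y_1+\dots+\epsilon_NY_N).
\end{equation}
When every $1/\alpha_i$ lies in $[1,2]\cup\Z$, this follows from \cite{MWW19}.
Ju\v{s}kevi\v{c}ius and Kurauskas \cite{JK} proved it when the $\alpha_i$ are equal and $N$ is
even. Recently Kurauskas \cite{Kur26} proved it up to a factor that tends to $1$ as
$\sum\Var(Y_i)\to\infty$. We remove this factor when the $\alpha_i$ are bounded below.

\begin{thm}\label{thm:main2}
For every $\delta\in(0,\frac12]$ there is a number $V_*(\delta)$ such that \eqref{eq:conj} holds
whenever $\alpha_i\geq\delta$ for all $i$ and $\sum_i\Var(Y_i)\geq V_*(\delta)$.
\end{thm}

No lower bound on the $\beta_i$ is assumed. In particular, if all the $\alpha_i$ equal a fixed
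$\alpha$, the conjecture holds for all large odd $N$. We do not prove the conjecture in full, and
Theorem~\ref{thm:main2} does not contain the result of \cite{Kur26}, which allows arbitrarily small
$\alpha_i$. Our proofs use limiting arguments and do not give numerical values for $V_0$ or $V_*$.

Section~\ref{sec:entropy} gives the applications to entropy. Section~\ref{sec:sperner} sets out
the Sperner theory we need, in a form that allows negative flows. Theorems~\ref{thm:main1}
and~\ref{thm:main2} are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Applications to R\'enyi Entropy Inequalities}\label{sec:entropy}

\subsection{Background}

For $p\in(0,1)\cup(1,\infty)$, the R\'enyi entropy of a random variable with probability mass
function $f$ is $H_p(X)=\frac1{1-p}\log\sum_xf(x)^p$. The orders $0$, $1$ and $\infty$ are defined
by taking limits. Thus $H_1$ is the Shannon entropy, and $H_p(X)\geq H_\infty(X)=-\log Q(X)$. Each
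$H_p$ is Schur-concave, so $X\prec Y$ implies $H_p(X)\geq H_p(Y)$; see \cite{MOA11}. This is how
entropy inequalities were deduced from \eqref{eq:main} in \cite{MWW19}. Marsiglietti and Melbourne
\cite{MM25} went on to prove a Littlewood--Offord inequality for log-concave summands. They
combined \eqref{eq:main} with Aravinda's bound \cite{Ara24}
\begin{equation}\label{eq:ara}
Q(Z)\leq(1+\Var Z)^{-1/2}\qquad\text{for every log-concave integer-valued }Z.
\end{equation}

\subsection{Two entropy inequalities}

Both deductions now apply to summands of any shape.

\begin{prop}\label{prop:ent}
Under the hypotheses of Theorem~\ref{thm:main1}, for every $p\in[0,\infty]$,
\[
H_p\Big(\sum_iX_i\Big)\geq H_p\Big(\sum_iX_i^\#\Big)\geq
\frac12\log\Big(1+\sum_i\Var(X_i^\#)\Big).
\]
\end{prop}

\begin{proof}
Use Schur-concavity for the first inequality. For the second, apply \eqref{eq:ara} to the
log-concave variable $\sum X_i^\#$.
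\end{proof}

\begin{prop}
Let $X_1,\dots,X_N$ be independent, non-constant and $\delta$-thick, each with support an interval
of integers, and let $N\geq V_0(\delta)/\delta^2$. For all non-zero reals $c_i$ and all
$p\in[0,\infty]$,
\[
H_p\Big(\sum_ic_iX_i\Big)\geq H_p\Big(\sum_i\sgn(c_i)X_i\Big)\geq
\frac12\log\Big(1+\sum_i\Var(X_i)\Big).
\]
\end{prop}

\begin{proof}
The variable $(c_iX_i)^\#$ is a translate of $\sgn(c_i)X_i$, so Proposition~\ref{prop:ent} applies.
\end{proof}

\section{Background on Sperner Theory}\label{sec:sperner}

Apart from allowing signs, the material in this section is classical; see
\cite{Eng97,Har74,HK73}. We include proofs because we need the explicit formulas.

\subsection{Products of weighted chains and flows}

A \emph{weight} is a probability mass function $f$ with support $\{0,\dots,m_f\}$, where
$m_f\geq1$. Given weights $f_1,\dots,f_n$, write $m_i=m_{f_i}$ and order
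$P=\prod_i\{0,\dots,m_i\}$ coordinatewise. A point $x$ has mass $w(x)=\prod_if_i(x_i)$ and rank
$|x|=\sum_ix_i$. The total masses of the ranks, called the \emph{Whitney numbers}, form the
sequence $f_1\star\dots\star f_n$. Let $\mu_r$ be $w$ conditioned on rank $r$, and let $e_i$ be the
$i$-th unit vector.

\begin{defn}
A \emph{signed flow} on $P$ assigns real numbers $\lambda_1(x),\dots,\lambda_n(x)$ to each point
$x$ other than the top point, so that $\sum_i\lambda_i(x)=1$, $\lambda_i(x)=0$ when $x_i=m_i$, and
\[
\sum_{i:\ y_i>0}\mu_r(y-e_i)\,\lambda_i(y-e_i)=\mu_{r+1}(y)\qquad\text{whenever }|y|=r+1.
\]
It is a \emph{flow} if all $\lambda_i(x)\geq0$. We call $P$ \emph{normal} if it has a flow.
\end{defn}

A single chain is normal, and an average of signed flows is a signed flow. A flow gives the
transition probabilities of a random maximal chain in $P$ whose point of rank $r$ has law $\mu_r$.
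The next lemma is the link with majorization found in \cite{MWW19}.

\begin{lem}\label{lem:link}
Let $X_1,\dots,X_n$ be independent, with $X_i^\#$ having law $f_i$. If $P$ is normal, then
$\sum X_i\prec\sum X_i^\#$.
\end{lem}

\begin{proof}
The sum $\sum X_i$ is a strictly increasing function of $(X_1^\#,\dots,X_n^\#)\in P$. So the set
$K\subset P$ on which it takes one of $k$ given values meets each chain at most $k$ times.
Averaging over the random maximal chain gives $\sum_r\mu_r(K)\leq k$. Also $\mu_r(K)\leq1$, so
$w(K)$ is at most the sum of the $k$ largest Whitney numbers.
\end{proof}

\subsection{Adding one chain}

Suppose that $P$ has Whitney numbers $h$, with support $\{0,\dots,M\}$. Let $f$ be a further
weight, and put
\[
W=h\star f,\qquad \pi_r(j)=\frac{f(j)h(r-j)}{W(r)},\qquad F_r(j)=\sum_{p\leq j}\pi_r(p).
\]
For $0\leq s\leq M$ and $0\leq j\leq m_f$ with $r=s+j<M+m_f$, define
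\begin{equation}\label{eq:v}
v(s,j)=\frac{F_r(j)-F_{r+1}(j)}{\pi_r(j)}.
\end{equation}
Note that $v(s,m_f)=0$ and $v(M,j)=1$.

\begin{lem}\label{lem:extend}
Let $\lambda$ be a signed flow on $P$. At a point $(y,j)$ of $P\times\{0,\dots,m_f\}$, assign
$v(|y|,j)$ to the new direction and $(1-v(|y|,j))\lambda_i(y)$ to each old direction $i$, the
latter being $0$ if $y$ is the top of $P$. The result is a signed flow.
\end{lem}

\begin{proof}
In rank $r$, the points with last coordinate $j$ have conditional mass $\pi_r(j)$, with $y$
distributed as $\mu_{r-j}$. They send $F_r(j)-F_{r+1}(j)$ in the new direction, keeping $y$ fixed.
They send $F_{r+1}(j)-F_r(j-1)$ in the old directions, after which $y$ is distributed as
$\mu_{r+1-j}$. Hence the points of rank $r+1$ with last coordinate $j$ receive the multiple
\[
[F_r(j-1)-F_{r+1}(j-1)]+[F_{r+1}(j)-F_r(j-1)]=\pi_{r+1}(j)
\]
of $\mu_{r+1-j}$, as required.
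\end{proof}

Clearing denominators in \eqref{eq:v} gives, with $v=v(s,j)$ and $0\leq p,q\leq m_f$,
\begin{align}
W(r)W(r+1)\pi_r(j)\,v&=\sum_{p\leq j<q}f(p)f(q)\big[h(r-p)h(r+1-q)-h(r+1-p)h(r-q)\big],
\label{eq:A}\\
W(r)W(r+1)\pi_r(j)(1-v)&=\sum_{p\leq j\leq q}h(r+1-p)h(r-q)\big[f(p)f(q)-f(p-1)f(q+1)\big].
\label{eq:B}
\end{align}
Thus $v\geq0$ if $h$ is log-concave, and $v\leq1$ if $f$ is log-concave. Since convolution
preserves log-concavity, we recover the following case of the classical product theorem.

\begin{cor}[\cite{Har74,HK73}]\label{cor:HK}
If $P$ is normal with log-concave Whitney numbers, then so is its product with a chain of
log-concave weight.
\end{cor}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:proof1}

Fix $\delta$ and put $m=\lfloor1/\delta\rfloor$. The letters $c$ and $C$ denote positive constants
that depend only on $\delta$ and may change from line to line. Let $\F_\delta$ be the set of
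weights with at most $1/\delta$ atoms that are $\delta$-thick or log-concave.

\subsection{Local estimates}

Let $h$ be a convolution of weights, with support $\{0,\dots,M\}$. For $0\leq s\leq M$ put
\[
\rho(s)=\frac{h(s-1)}{h(s)},\qquad
\kappa(s)=1-\frac{h(s-1)h(s+1)}{h(s)^2}=1-\frac{\rho(s)}{\rho(s+1)},
\]
where $\rho(M+1)=\infty$. Then $h$ is log-concave exactly when $\rho$ is non-decreasing.

Let $h_t$ be the probability mass function proportional to $h(z)e^{tz}$. It is the convolution of
the similarly tilted factors. Write $\bar s(t)$ and $V(t)$ for its mean and variance, so that
$\bar s'=V$. For $0<s<M$, define $t_s$ by $\bar s(t_s)=s$. A weight $g$ has variance
$\sum_{j<l}(l-j)^2g(j)g(l)$. So if every factor is supported in $\{0,\dots,m\}$, then
\begin{equation}\label{eq:tilt}
e^{-2m|t|}V(0)\leq V(t)\leq e^{2m|t|}V(0).
\end{equation}
The next lemma is a local limit estimate of a standard kind; compare \cite{OR85}. Only its
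threshold depends on $\delta$, a point that matters in Section~\ref{sec:proof2}.

\begin{lem}\label{lem:local}
There is a number $V_1(\delta)$ such that every convolution $h$ of members of $\F_\delta$ has the
following properties.
\begin{enumerate}
\item[(a)] If $0<s<M$ and $V(t_s)\geq V_1$, then $\frac12\leq V(t_s)\kappa(s)\leq2$ and
$\frac12\leq e^{-t_s}\rho(s)\leq2$.
\item[(b)] If $V(0)\geq V_1$, then $|h(z+1)-2h(z)+h(z-1)|\leq V(0)^{-3/2}$ for all $z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ be a tilt of a member of $\F_\delta$. We claim that $\Var(g)\leq C\max_jg(j)g(j+1)$. In the
log-concave case, the two largest values of $g$ can be taken at adjacent points. In the thick case
with $t\leq0$, we have $g(j)g(l)\leq\delta^{-2}g(0)g(1)$ for all $j<l$, and the case $t\geq0$ is
symmetric. This proves the claim. Consequently, for $|u|\leq\pi$,
\[
|\hat g(u)|^2=1-2\sum_{j<l}g(j)g(l)\big(1-\cos((l-j)u)\big)\leq1-c\Var(g)u^2.
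\]
So the characteristic function $\varphi$ of $h_t$, centered at its mean, satisfies
$|\varphi(u)|\leq e^{-cVu^2}$ on $[-\pi,\pi]$, where $V=V(t)$.

Take any sequence of pairs $(h,t)$ along which $V\to\infty$. The summands are uniformly bounded, so
$\varphi(u/\sqrt V)\to e^{-u^2/2}$ by the central limit theorem. Suppose that $t=t_s$. Fourier
inversion and dominated convergence give $\sqrt V\,h_t(s+d)\to(2\pi)^{-1/2}$ for $d=0,\pm1$, and
\begin{align*}
V^2\big[h_t(s)^2-h_t(s-1)h_t(s+1)\big]
&=\frac{V^2}{4\pi^2}\iint_{[-\pi,\pi]^2}\varphi(u)\varphi(u')\big(1-\cos(u-u')\big)\,du\,du'\\
&\to\frac1{4\pi^2}\iint_{\mathbb R^2}e^{-(u^2+u'^2)/2}\,\frac{(u-u')^2}2\,du\,du'=\frac1{2\pi}.
\end{align*}
Tilting leaves $\kappa$ unchanged and multiplies $\rho$ by $e^{-t}$. Hence $V\kappa(s)\to1$ and
$e^{-t}\rho(s)\to1$, which proves (a). If $t=0$, the second differences of $h$ are at most
$\frac1{2\pi}\int_{-\pi}^\pi u^2|\varphi(u)|\,du=((2\pi)^{-1/2}+o(1))V^{-3/2}$. This proves (b).
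\end{proof}

\begin{lem}\label{lem:v}
Let $h$ be log-concave, let $f$ be any weight, and let $r=s+j$ be as in \eqref{eq:v}.
\begin{enumerate}
\item[(a)] If $j<m_f$, then
$\displaystyle v(s,j)\geq\kappa(s)\Big(1+\frac{f(j)h(s+1)}{f(j+1)h(s)}\Big)^{-1}$.
\item[(b)] If $m_f\leq r<M$, then
$\displaystyle v(s,j)\leq\frac1{\pi_r(j)}\sum_{z=r+1-m_f}^{r}\kappa(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
The bracket in \eqref{eq:A} vanishes if $h(r-p)h(r+1-q)=0$. Otherwise it equals
\[
h(r-p)h(r+1-q)\Big(1-\frac{\rho(r+1-q)}{\rho(r+1-p)}\Big).
\]
The last factor is at least $\kappa(s)$, since $r+1-q\leq s<r+1-p$. In case (b) it is at most
$1-\prod_z(1-\kappa(z))\leq\sum_z\kappa(z)$, with $z$ in the stated range. Put
\[
A=\sum_{p\leq j}f(p)h(r-p),\qquad B=\sum_{q>j}f(q)h(r+1-q).
\]
Part (b) follows from $A\leq W(r)$ and $B\leq W(r+1)$. For (a), \eqref{eq:A} gives
$W(r+1)f(j)h(s)\,v\geq\kappa(s)AB$, and log-concavity gives $W(r+1)\leq B+A\,h(s+1)/h(s)$. Now use
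$A\geq f(j)h(s)$ and $B\geq f(j+1)h(s)$.
\end{proof}

\subsection{Adding a thick chain to a large product}

\begin{lem}\label{lem:absorb}
There is a number $V_2(\delta)$ with the following property. Let $h$ be a log-concave convolution
of members of $\F_\delta$ with $V(0)\geq V_2$, and let $f$ be a $\delta$-thick weight. Then
$0\leq v\leq1$ everywhere, and $h\star f$ is log-concave.
\end{lem}

\begin{proof}
We know that $v\geq0$. Put $\varepsilon=\delta^2/m$, $T=\log(2/\varepsilon)$,
$s_-=\lfloor\bar s(-T)\rfloor$ and $s_+=\lceil\bar s(T)\rceil$. By \eqref{eq:tilt},
$\bar s'(t)\geq cV(0)$ for $|t|\leq T+1$. So if $V_2$ is large, every integer $z$ in
$I=[s_--m,s_++m]$ satisfies $0<z<M$ and $|t_z|\leq T+1$. Lemma~\ref{lem:local}(a) then gives
\[
\kappa\leq C/V(0)\ \text{ and }\ c\leq\rho\leq C\ \text{ on }I,\qquad
\rho(s_-)\leq\varepsilon,\qquad\rho(s_+)\geq1/\varepsilon.
\]
We prove that $v(s,j)\leq1$ in three cases, according to the value of $r=s+j$.

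Suppose that $r+1\leq s_-$. Then $h(r+1-p)\leq\varepsilon h(r+1)$ for $p\geq1$. The bracket in
\eqref{eq:B} is at least $\delta^2$ when $p=0$, and is always at least $-1$. So the right side of
\eqref{eq:B} is at least $(\delta^2-m\varepsilon)h(r+1)\sum_{q=j}^{m_f}h(r-q)=0$.

Suppose that $r+1-m_f\geq s_+$. Then $h(r-q)\leq\varepsilon h(r-m_f)$ for $q<m_f$. The same
argument applies, with the terms $q=m_f$ in place of the terms $p=0$.

In the remaining case $[r-m_f,r+1]\subset I$. Then $\pi_r(j)\geq c$, and Lemma~\ref{lem:v}(b) gives
$v\leq C/V(0)\leq1$ if $V_2$ is large.

Finally, let $Z_r$ have law $z\mapsto h(z)f(r-z)/W(r)$. Apply Lemma~\ref{lem:extend} to the single
chain of weight $h$. As $0\leq v\leq1$, we get a coupling with $Z_r\leq Z_{r+1}$. We have
\[
\frac{W(r-1)}{W(r)}=\EE\,\frac{h(Z_r-1)}{h(Z_r)}\quad(r\leq M),\qquad
\frac{W(r+1)}{W(r)}=\EE\,\frac{h(Z_r+1)}{h(Z_r)}\quad(r\geq m_f).
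\]
The first expectation is non-decreasing in $r$ and the second is non-increasing. Hence
$W(r)^2\geq W(r-1)W(r+1)$ whenever $r<M$ or $r>m_f$. This covers every $r$, because $M>m_f$.
\end{proof}

When all the factors are thick, we also need a lower bound on $v$ that is valid in every rank.

\begin{lem}\label{lem:lower}
There is a number $n_1(\delta)$ such that every convolution $h$ of $n\geq n_1$ $\delta$-thick
weights is log-concave and has $V(0)\geq V_2$. Moreover, for every $\delta$-thick weight $f$,
\[
v(s,j)\geq\frac{c}{M-s+1}\qquad(0\leq s\leq M,\ 0\leq j<m_f).
\]
\end{lem}

\begin{proof}
The claim about the variance follows from $V(0)\geq n\delta^2$. We next show that
\begin{equation}\label{eq:kappa}
\kappa(s)\geq\frac{c}{1+\min(s,M-s)}\qquad(0\leq s\leq M),
\end{equation}
which includes log-concavity. By reflection, and since $\kappa(0)=1$, we may assume that
$1\leq s\leq M/2$.

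For $t\leq0$, a tilted thick weight $g$ has variance at least $g(0)g(1)\geq\delta^2e^t$ and mean at
most $me^t/\delta$. So $V(t)\geq c\,\bar s(t)$ for $t\leq0$, and symmetrically
$V(t)\geq c\,(M-\bar s(t))$ for $t\geq0$. We always have $V(t)\leq m\,\bar s(t)$. Therefore
$cs\leq V(t_s)\leq ms$, and Lemma~\ref{lem:local}(a) proves \eqref{eq:kappa} for all $s$ above some
constant $s_1(\delta)$.

For the remaining $s$, let $f_1,\dots,f_n$ be the factors of $h$ and put
$\Theta=\sum_if_i(1)/f_i(0)\geq\delta n$. For $z\leq s_1+1$,
\[
h(z)/h(0)=\Theta^z/z!+O(n^{z-1}),
\]
with a constant depending only on $\delta$. Indeed, only $O(n^{z-1})$ points of rank $z$ have a
coordinate larger than $1$, only $O(n^{z-1})$ terms in the expansion of $\Theta^z$ have a repeated
index, and each of these contributes $O(1)$. Thus $\kappa(s)=\frac1{s+1}+O(1/n)$, which gives
\eqref{eq:kappa} when $n$ is large.

In the product of the $n$ chains, a point of rank $s+1$ covers at least $(s+1)/m$ points, and a
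point of rank $s$ is covered by at most $M-s$ points. The masses of the two points in such a pair
differ by a factor of at most $1/\delta$. Double counting gives
$h(s+1)/h(s)\leq C(M-s)/(s+1)$. By Lemma~\ref{lem:v}(a) and \eqref{eq:kappa},
\[
v(s,j)\geq\frac{c\,(s+1)}{(M+1)(1+\min(s,M-s))}\geq\frac{c}{2(M-s+1)}.\qedhere
\]
\end{proof}

\subsection{Removing the negative part of the flow}

Lemma~\ref{lem:absorb} shows that a large normal product stays normal when a thick chain is added.
It does not provide a normal product to start from, and by Example~\ref{exa} the small products
need not be normal. The next proposition supplies the starting point.

\begin{prop}\label{prop:start}
There is a number $n_2(\delta)$ such that every product of $n\geq n_2$ chains with $\delta$-thick
weights is normal and has log-concave Whitney numbers.
\end{prop}

\begin{proof}
We define a signed flow $\lambda$ on every such product by induction on $n$. For $n=1$ there is
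only one choice. For $n\geq2$, let $x^{(l)}$ be $x$ with its $l$-th coordinate deleted, and let
$\lambda^{(l)}$ be the signed flow already defined on the product without the $l$-th chain. Add
that chain back by Lemma~\ref{lem:extend}, and write $v_l(x)$ for the resulting value of
$v(|x^{(l)}|,x_l)$. Averaging over $l$ gives the signed flow
\begin{equation}\label{eq:avg}
\lambda_i(x)=\frac1n\Big[v_i(x)+\sum_{l\neq i}\big(1-v_l(x)\big)\lambda_i^{(l)}(x^{(l)})\Big].
\end{equation}
Let $a(x)$ be the number of indices $l$ with $x_l<m_l$. Let $\eta_n\geq0$ be the least number such
that
\[
a(x)\lambda_i(x)\geq-\eta_n
\]
for all choices of $n$ $\delta$-thick weights, all $x$ below the top, and all $i$. It is finite,
because the weights range over finitely many compact sets on which $\lambda$ is continuous.

Let $n>n_1$. Fix $x$ and $i$, and write $a=a(x)$. If $x_i=m_i$ then $\lambda_i(x)=0$. If $x_i<m_i$
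and $a=1$ then $\lambda_i(x)=1$. So assume that $x_i<m_i$ and $a\geq2$. Lemmas~\ref{lem:absorb}
and~\ref{lem:lower} give $0\leq v_l(x)\leq1$ for all $l$. Since
$\sum_{l\neq i}(m_l-x_l)+1\leq ma$, Lemma~\ref{lem:lower} also gives $a\,v_i(x)\geq c$.

Among the indices $l\neq i$, there are $n-a$ with $a(x^{(l)})=a$ and $a-1$ with $a(x^{(l)})=a-1$.
Multiplying \eqref{eq:avg} by $a$, we obtain
\[
a\lambda_i(x)\geq\frac1n\Big[c-\eta_{n-1}\Big((n-a)+(a-1)\frac a{a-1}\Big)\Big]
=\frac cn-\eta_{n-1}.
\]
Hence $\eta_n\leq\max(0,\eta_{n-1}-c/n)$ for all $n>n_1$. The harmonic series diverges, so
$\eta_n=0$ for all large $n$, and then $\lambda$ is a flow. The Whitney numbers are log-concave by
Lemma~\ref{lem:lower}.
\end{proof}

\begin{thm}\label{thm:normal}
Put $V_0=V_2+n_2m^2$. Under the hypotheses of Theorem~\ref{thm:main1}, the product of the chains
weighted by the laws of the $X_i^\#$ is normal and has log-concave Whitney numbers.
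\end{thm}

\begin{proof}
Discard any constant summands, and let $b$ be the number of weights that are not log-concave. If
$b=0$, use Corollary~\ref{cor:HK}. If $b\geq n_2$, apply Proposition~\ref{prop:start} to these $b$
chains and add the others by Corollary~\ref{cor:HK}.

If $0<b<n_2$, the log-concave weights with at most $1/\delta$ atoms have total variance at least
$V_2$. Their product is normal with log-concave Whitney numbers. Add the $b$ chains one at a time
by Lemmas~\ref{lem:extend} and~\ref{lem:absorb}, and then add the remaining chains by
Corollary~\ref{cor:HK}.
\end{proof}

Theorem~\ref{thm:main1} now follows from Lemma~\ref{lem:link}. Theorem~\ref{thm:normal} also shows
that the law of $(X_1^\#,\dots,X_N^\#)$ given its sum is stochastically increasing in the sum. For
log-concave summands this is Efron's theorem \cite{Efr65}.

There is a consequence for general posets as well. A finite graded poset with positive weights is
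\emph{normal} if it carries a random maximal chain whose element of each rank is distributed in
proportion to the weights. This is equivalent to the normalized matching property, and it implies
the strong Sperner property \cite{Eng97}.

\begin{cor}
If $R$ is a normal poset, then $R^n$ is normal for all sufficiently large $n$.
\end{cor}

\begin{proof}
We may assume that $R$ has at least two ranks. Its Whitney numbers, scaled to have sum $1$, form a
weight $f$ that is $\delta$-thick for some $\delta$. Choose such a random maximal chain
independently in each copy of $R$. In the product of these chains, each weighted by $f$, run the
flow from Proposition~\ref{prop:start}. Each element of $R^n$ is then visited with probability
equal to its weight divided by the total weight of its rank.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:proof2}

The extremal summands may have one very small atom lying between larger ones, and
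Theorem~\ref{thm:main1} does not apply to these. We split each of them into two uniform laws, as
Ju\v{s}kevi\v{c}ius \cite{Jus24} did for concentration in intervals. For point probabilities this
splitting loses a little. We recover more than the loss by inserting the small atoms into the
random chain.

\subsection{Reductions}

Discard the indices with $\alpha_i=1$. Let $Q^*$ be the right side of \eqref{eq:conj}, and put
\[
m=\lfloor1/\delta\rfloor,\qquad\ell_i=\min(1-\alpha_i,\tfrac12),\qquad L=\sum_i\ell_i.
\]
Constants $c$, $C$ and $\varepsilon$ again depend only on $\delta$. We use a parameter
$\theta\in(0,\delta/4]$, to be fixed in terms of $\delta$ at the end, and we take $L$ large in
terms of $\delta$ and $\theta$.

For any probability mass functions $f,g$ on $\Z$ with $Q(f)\leq\alpha_i$,
\begin{equation}\label{eq:top}
Q(f\star g)\leq\alpha_i\big(g^{[1]}+\dots+g^{[k_i]}\big)+\beta_ig^{[k_i+1]}.
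\end{equation}
Equality holds when $f$ is a suitable rearrangement of the law of $Y_i$. If $g$ is log-concave,
equality holds for the law of $Y_i$ or of $-Y_i$, because the $k_i$ largest and the $k_i+1$ largest
values of $g$ can be taken on nested intervals. Applying \eqref{eq:top} to each summand in turn, we
may assume that each $X_i$ has $k_i$ \emph{large} atoms of mass $\alpha_i$ and, if $\beta_i>0$, one
\emph{small} atom of mass $\beta_i$, located at $b_i$ say.

Call $i$ \emph{deep} if $0<\beta_i<\theta$ and $b_i$ lies between two large atoms. Let $D$ be the
set of deep indices. A deep index has $k_i\geq2$ and $\ell_i=\frac12$, so $|D|\leq2L$. If
$i\notin D$, the law of $X_i^\#$ belongs to $\F_\theta$.

In the sums considered below, the $i$-th term is, up to translation, either $X_i^\#$, or $\pm Y_i$,
or (for deep $i$) uniform on $k_i$ or $k_i+1$ consecutive integers. A law $g$ on $\{0,\dots,m\}$
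has variance between $(1-Q(g))/2$ and $m^2(1-Q(g))$. So the $i$-th term has variance between
$\ell_i/2$ and $2m^2\ell_i$. In particular, the hypothesis of Theorem~\ref{thm:main2} lets us take
$L$ large. A sum that omits at most $L$ of the terms has variance in $[L/4,2m^2L]$.

Suppose that the terms of such a sum have laws in $\F_\theta$, up to translation. Then
Theorem~\ref{thm:normal} applies to them, so the law $g$ of the sum is log-concave. If $z$ is a
mode of $g$, Chebyshev's inequality and Lemma~\ref{lem:local}(b) give
\begin{equation}\label{eq:flat}
Q(g)\geq cL^{-1/2},\qquad g(z+d)\geq Q(g)-8d^2L^{-3/2}\quad(d\in\Z).
\end{equation}
For the second bound, note that the first differences on either side of a mode have opposite signs,
so each is bounded by the second difference there.

\begin{lem}\label{lem:shallow}
We have $Q\big(\sum_{i\notin D}X_i^\#+\sum_{i\in D}Y_i\big)\leq Q^*$.
\end{lem}

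\begin{proof}
The sum of all the terms but one is log-concave. By \eqref{eq:top}, we can replace the remaining
term by $Y_i$ or $-Y_i$ without decreasing $Q$. Do this for each $i$ in turn.
\end{proof}

We prove \eqref{eq:conj} by induction on the number of indices with $k_i\geq2$ and $\beta_i>0$,
keeping $L$ fixed. If $D$ is empty, as it is in the base case, Theorem~\ref{thm:main1} and
Lemma~\ref{lem:shallow} give the result. So let $D$ be non-empty, and suppose for a contradiction
that, after a translation,
\[
q:=\PP\Big(\sum_iX_i=0\Big)>Q^*.
\]

\begin{lem}\label{lem:used}
For each $i\in D$, the probability $q_i=\PP\big(\sum_{l\neq i}X_l=-b_i\big)$ is at least
$cL^{-1/2}$.
\end{lem}

\begin{proof}
Let $Q'$ be the value of $Q^*$ when $\alpha_i$ is replaced by $1/k_i$. This replacement does not
change $L$. Given $X_i\neq b_i$, the variable $X_i$ is uniform on $k_i$ points. So the induction
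hypothesis gives $q\leq(1-\beta_i)Q'+\beta_iq_i$.

Let $g$ be the law of $\sum_{l\neq i}\epsilon_lY_l$, with signs that attain $Q'$. Then
$k_iQ'\leq g^{[1]}+\dots+g^{[k_i]}$, and the equality case of \eqref{eq:top} gives
$Q^*\geq(1-\beta_i)Q'+\beta_ig^{[k_i+1]}$. Since $q>Q^*$, we get $q_i>g^{[k_i+1]}$. Now apply
\eqref{eq:flat} with $0\leq d\leq k_i$.
\end{proof}

\subsection{Splitting the deep summands}

Let $S$ be a random subset of $D$ that contains each $i$ independently with probability
$\gamma_i=(k_i+1)\beta_i$. Note that $\gamma_i\leq(m+1)\theta\leq\frac12$. Given $S$, define
independent variables $X_i^S$ as follows. If $i\in S$, then $X_i^S$ is uniform on all the atoms of
$X_i$. If $i\in D\setminus S$, it is uniform on the large atoms. If $i\notin D$, it has the law of
$X_i$. Averaging over $S$ recovers the joint law of the $X_i$. Let $W_S$ be the law of
$\sum_i(X_i^S)^\#$, which is log-concave.

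\begin{lem}\label{lem:loss}
We have $\EE\,Q(W_S)\leq Q^*+C\theta|D|L^{-3/2}$.
\end{lem}

\begin{proof}
Let $z(S)$ be the largest mode of $W_S$. Fix $i\in D$, and let $g$ be the log-concave law of the sum
of the other terms, with largest mode $z_g$. The convolution of $g$ with the uniform law on
$\{0,\dots,k-1\}$ has increments $(g(x)-g(x-k))/k$. These are non-negative for $x\leq z_g$, and
negative for $x\geq z_g+k$ as long as $g(x-k)>0$. So its largest mode lies in $[z_g,z_g+k-1]$.
Hence adding $i$ to $S$ changes $z(S)$ by at most $m$, and the Efron--Stein inequality gives
\[
\Var z(S)\leq m^2\sum_{i\in D}\gamma_i\leq C\theta|D|.
\]
The mixture $\EE W_S$ is the law of the sum in Lemma~\ref{lem:shallow}. So, if $S'$ is an
independent copy of $S$, that lemma and \eqref{eq:flat} give
\[
Q^*\geq\EE\,W_S(z(S'))\geq\EE\,Q(W_S)-16L^{-3/2}\Var z(S).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:gain}
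We have $\EE\,Q(W_S)\geq q+c|D|L^{-3/2}$.
\end{lem}

\begin{proof}
Put $\varepsilon=e^{-2m}/(4m+8)$. Fix $D'\subset D$ of size
$\min(|D|,\lfloor\varepsilon L\rfloor)$, so that $|D'|\geq\varepsilon|D|/4$. Fix $S$, and let $P_S$
be the product of the chains weighted by the laws of the $(X_i^S)^\#$, with mass function $w_S$.

The product over the indices outside $D'$ is normal with log-concave Whitney numbers, by
Theorem~\ref{thm:normal}. Add the uniform chains indexed by $D'$ in increasing order, using
Lemma~\ref{lem:extend}. As in Corollary~\ref{cor:HK}, this gives a flow $\lambda$ on $P_S$. For
$i\in D'$ it satisfies
\[
\lambda_i(x)=v_i\prod_{l\in D',\ l>i}(1-v_l),
\]
where $v_l$ is the value of \eqref{eq:v} at $x$ in the step that adds chain $l$.

Call $x$ \emph{central} if $|x|$ is within $\varepsilon L$ of the mean of $W_S$. The non-central
points have total mass at most $C/L$, by Chebyshev's inequality. Let $x$ be central. Consider the
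step that adds chain $l$, with Whitney numbers $h$ before that step and $v_l=v(s,j)$. Every integer
$z$ with $|z-s|\leq m+1$ is within
\[
\varepsilon L+m|D'|+m+1\leq e^{-2m}L/4
\]
of the mean of $h$. The variance of $h$ lies in $[L/4,2m^2L]$, so \eqref{eq:tilt} gives
$|t_z|\leq1$ and $cL\leq V(t_z)\leq CL$. Lemma~\ref{lem:local}(a), applied to $\F_\theta$, gives
$c/L\leq\kappa(z)\leq C/L$ and $c\leq\rho(z)\leq C$. These constants do not depend on $\theta$. By
Lemma~\ref{lem:v}, $v_l\leq C/L$, and $v_l\geq c/L$ unless $x_l$ is the top of its chain. Since
$|D'|\leq L$, we conclude that
\begin{equation}\label{eq:edge}
\lambda_i(x)\geq c/L\qquad\text{if $x$ is central, $i\in D'$, and $x_i$ is not the top of its chain.}
\end{equation}

Identify $P_S$ with the product of the supports of the $X_i^S$, a subset of $\Z^N$. Let $\Gamma$ be
the random maximal chain given by $\lambda$. It visits $x$ with probability
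$w_S(x)/W_S(|x|)\geq w_S(x)/Q(W_S)$, where $|x|$ still denotes the rank in $P_S$.

For $i\in D'\setminus S$, the point $b_i$ lies between two consecutive atoms of $X_i^S$. When
$\Gamma$ steps across $b_i$ in coordinate $i$, insert the intermediate point whose $i$-th
coordinate is $b_i$. The enlarged set is still a chain in $\Z^N$, so it contains at most one point
with coordinate sum $0$.

Let $y$ have $y_i=b_i$ and its other coordinates in the supports of the $X_l^S$. Let $y^-$ be
obtained by lowering $y_i$ to the preceding large atom. Then
$w_S(y^-)=k_i^{-1}\prod_{l\neq i}\PP(X_l^S=y_l)$. If $y^-$ is central, \eqref{eq:edge} shows that
$y$ is inserted with probability at least $(c/L)\,w_S(y^-)/Q(W_S)$. Take the expected number of
points of the enlarged chain with coordinate sum $0$, and multiply by $Q(W_S)$. This gives, with
probabilities conditional on $S$,
\[
Q(W_S)\geq\PP\Big(\sum_lX_l^S=0\Big)+\frac cL\sum_{i\in D'\setminus S}
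\Big[\frac1{k_i}\PP\Big(\sum_{l\neq i}X_l^S=-b_i\Big)-\frac CL\Big].
\]
Now average over $S$. The event $i\notin S$ is independent of the terms with $l\neq i$, so
\[
\EE\,Q(W_S)\geq q+\frac cL\sum_{i\in D'}(1-\gamma_i)\Big[\frac{q_i}{k_i}-\frac CL\Big].
\]
By Lemma~\ref{lem:used}, each bracket is at least $cL^{-1/2}$ when $L$ is large. The lemma follows.
\end{proof}

Lemmas~\ref{lem:loss} and~\ref{lem:gain} give $Q^*\geq q+(c-C\theta)|D|L^{-3/2}$, where $c$ and $C$
depend only on $\delta$. Choosing $\theta<c/C$ contradicts $q>Q^*$. This completes the induction
and proves Theorem~\ref{thm:main2}.

\end{document}
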